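\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\phib{\bar\phi}
\def\Psib{\bar\Psi}
\def\psib{\bar\psi}
\def\thetab{\bar\theta}
\def\ad{{\dot\alpha}}
\def\bd{{\dot\beta}}
\def\Nc{\mathcal N}
\def\Fc{\mathcal F}
\def\Dc{\mathcal D}
\def\Ec{\mathcal E}
\def\WZ{\mathrm{WZ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{The exact Q-deformed $\Nc=(1,0)$ U(1) action\\ for an arbitrary deformation tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the off-shell component action of the Q-deformed $\Nc=(1,1)$ U(1) gauge multiplet in closed form, fermions included, for arbitrary values of all ten deformation parameters. After a local field redefinition the deformation enters through one tensor-valued and one scalar function of the field $\phib$. The tensor obeys Nahm's equations and the scalar a linear second order equation, and both are given explicitly in terms of one elliptic integral. The known singlet, bosonic and $\Nc=(1,1/2)$ actions are degenerate cases. We also obtain the exact $\Nc=(1,0)$ transformations.
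\end{abstract}

\section{Introduction}

Non-anticommutative superspaces describe D-branes in certain Ramond--Ramond backgrounds \cite{Seiberg,BS}. In Euclidean $\Nc=(1,1)$ harmonic superspace \cite{GIOS,ILZ} the general chiral Q-deformation is specified by a tensor $C^{\alpha\beta}_{ij}$, which consists of a singlet $I$ and nine non-singlet parameters $\hat C^{\alpha\beta}_{ij}$. It preserves $\Nc=(1,0)$ supersymmetry and turns the free U(1) gauge multiplet into an interacting theory, whose component action is in general an infinite series in $C\phib$. See \cite{review} for a review.

This series has been summed in special cases. The singlet action was found by Ferrara, Ivanov, Lechtenfeld, Sokatchev and Zupnik \cite{FILSZ} (see also \cite{AI}). For the product ansatz $\hat C^{\alpha\beta}_{ij}=c^{\alpha\beta}b_{ij}$, De Castro, Ivanov, Lechtenfeld and Quevedo \cite{DILQ} obtained the bosonic sector. De Castro and Quevedo \cite{DQ} included the fermions with the help of computer algebra, and presented the action exactly for $b^2=0$ and to first order in $b^2$ otherwise. For generic $\hat C$, Araki, Ito and Ohtsuka computed the action and its supersymmetry to first order \cite{AIO1,AIO2}. To our knowledge no closed form has been given for generic $\hat C$, even in the bosonic sector. The obstacle is a system of harmonic differential equations \cite{DILQ}.

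Here we obtain the full action, eq.~\eqref{action}, with no restriction on $C$. We avoid solving the harmonic equations by expanding in field-dependent Gra\ss mann coordinates $Y$ dual to the gauge covariant spinor derivatives. The action depends only on the anticommutator of the $Y$'s and on their Jacobian, and the superspace constraints fix both algebraically.

The method has several antecedents. The $Y$'s are odd analogues of the covariant coordinates of noncommutative gauge theory \cite{MSSW,Seiberg2}, and their anticommutator resembles the constant field formulae of \cite{SW}. In the singlet case they reduce, up to a common factor, to the rescaled coordinates of \cite{FILSZ}. Constraints and Bianchi identities were applied to the deformed $\Nc=4$ theory in \cite{SaW}.

Section~\ref{sec:coord} constructs the coordinates, \S\ref{sec:action} derives the action and compares it with earlier results, and \S\ref{sec:susy} treats its symmetries. We regard the classical superfield theory as a power series in $C$. The functions in the final action are analytic near $\phib=0$. No reality condition on $C$ is needed.

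\section{Generic Q-deformations and covariant\\ Gra\ss mann coordinates}
\label{sec:coord}

Spinor and SU(2) indices are moved by $\xi_\alpha=\ve_{\alpha\beta}\xi^\beta$ and $\xi^\alpha=\ve^{\alpha\beta}\xi_\beta$, with $\ve_{12}=-\ve^{12}=1$. We use composite indices $a=(\alpha i)$, $b=(\beta j)$ and the symmetric metric $\eta_{ab}=\ve_{\alpha\beta}\ve_{ij}$. In the left-chiral basis the Moyal product gives
\begin{equation}
\{\theta^a,\theta^b\}=2C^{ab},\qquad
C^{ab}=-I\,\eta^{ab}+\hat C^{\alpha\beta ij}.
\end{equation}
This is the tensor $I\ve^{\alpha\beta}\ve_{ij}+\hat C^{\alpha\beta}_{ij}$ of \cite{DQ} with its indices raised. It is an arbitrary symmetric $4\times4$ matrix, and $\hat C$ is its traceless part. All brackets of superfields are $\star$-brackets. We need the properties
\begin{equation}\label{star}
[\theta^a,\Phi\}=2C^{ab}\partial_b\Phi,\qquad
\int d^4\theta\,\Phi_1\star\Phi_2=\int d^4\theta\,\Phi_1\Phi_2 .
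\end{equation}
By the first of these, the commutator with a quadratic form in $\theta$ acts as a linear vector field. It therefore preserves the degree in $\theta$ and obeys the Leibniz rule for the ordinary product too.

The flat spinor derivatives are
\begin{equation}
D_{\alpha i}=\partial_{\alpha i}+2\ve_{ij}\thetab^{\ad j}\partial_{\alpha\ad},\qquad
\bar D_{\ad i}=\partial/\partial\thetab^{\ad i},
\end{equation}
where the customary factor of $\mathrm i$ is absorbed in $\partial_{\alpha\ad}$. We define $\square$ and $(\partial f)^2$ by
\begin{equation}\label{box}
\ve^{\ad\bd}\partial_{\alpha\ad}\partial_{\beta\bd}=\ve_{\beta\alpha}\square,\qquad
\ve^{\ad\bd}\partial_{\alpha\ad}f\,\partial_{\beta\bd}f=\ve_{\beta\alpha}(\partial f)^2 .
\end{equation}
Further, $u^{+i}u^-_i=1$, $\theta^{\pm\alpha}=\theta^{\alpha i}u^\pm_i$, $D^\pm_\alpha=u^{\pm i}D_{\alpha i}$, $(\theta^\pm)^2=\theta^{\pm\alpha}\theta^\pm_\alpha$ and $\int d^4\theta\,(\theta^+)^2(\theta^-)^2=1$. The harmonic derivatives $D^{\pm\pm}$ are taken at fixed $\theta^{\alpha i}$, $\thetab^{\ad i}$.

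\subsection{Constraints}

The gauge multiplet is described by the analytic potential $V^{++}$. It determines $V^{--}$ through the flatness equation
\begin{equation}\label{flat}
D^{++}V^{--}-D^{--}V^{++}+[V^{++},V^{--}]=0 .
\end{equation}
Put $\nabla^{\pm\pm}=D^{\pm\pm}+V^{\pm\pm}$. On functions of negative harmonic charge $D^{++}$ has no kernel, and order by order in $C$ the same holds for $\nabla^{++}$. For $A=\alpha$ or $\ad$ define
\begin{equation}
\nabla^+_A=D^+_A,\qquad \nabla^-_A=D^-_A-D^+_AV^{--},\qquad
\nabla_{Ai}=u^-_i\nabla^+_A-u^+_i\nabla^-_A .
\end{equation}
The $\nabla_{Ai}$ commute with $\nabla^{\pm\pm}$ and satisfy the super Yang--Mills constraints
\begin{equation}\label{constr}
\{\nabla_{Ai},\nabla_{Bj}\}=2\ve_{ij}Z_{AB},\qquad Z_{AB}=-Z_{BA},
\end{equation}
\begin{equation}
Z_{\alpha\beta}=\ve_{\alpha\beta}\bar W,\qquad
Z_{\ad\bd}=\ve_{\ad\bd}W,\qquad
Z_{\alpha\ad}=\nabla_{\alpha\ad}=\partial_{\alpha\ad}+\Gamma_{\alpha\ad}.
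\end{equation}
This is the standard non-Abelian construction \cite{GIOS}. It applies here because $\star$ is associative and the flat derivatives are derivations of it \cite{ILZ}. Up to a sign, $W$ is the superfield strength of \cite{FILSZ,DQ}, and the action is
\begin{equation}\label{S}
S=\frac14\int d^4x\,d^4\theta\,du\;W\star W .
\end{equation}

The Jacobi identity for $\nabla^+_A,\nabla^+_B,\nabla^-_C$ shows that $[\nabla_{Ai},Z_{BC}]$ is totally antisymmetric in $A,B,C$. With $\chi_{\ad i}=\nabla_{\ad i}\bar W$ this means
\begin{equation}\label{bianchi}
\begin{aligned}
\nabla_{\alpha i}\bar W&=0,&\qquad
[\nabla_{\alpha i},\nabla_{\beta\bd}]&=\ve_{\alpha\beta}\chi_{\bd i},\\
\nabla_{\ad i}W&=0,&
[\nabla_{\ad i},\nabla_{\beta\bd}]&=-\ve_{\ad\bd}\nabla_{\beta i}W .
\end{aligned}
\end{equation}
Introduce
\begin{equation}
\Fc_{\alpha\beta}=\Fc_{\beta\alpha}=\ve^{\ad\bd}[\nabla_{\alpha\ad},\nabla_{\beta\bd}],\qquad
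\Ec_{\alpha k}=\ve^{\ad\bd}\nabla_{\alpha\ad}\chi_{\bd k}.
\end{equation}
These superfields obey
\begin{subequations}
\begin{align}
\nabla_{\alpha i}\chi_{\bd j}&=2\ve_{ij}\nabla_{\alpha\bd}\bar W,\label{B1}\\
\Fc_{\alpha\beta}&=\nabla^+_{(\alpha}\nabla^-_{\beta)}W,\label{B2}\\
\nabla_{\gamma k}\Fc_{\alpha\beta}&=\ve_{\gamma\alpha}\Ec_{\beta k}+\ve_{\gamma\beta}\Ec_{\alpha k},\label{B3}\\
\nabla_{\gamma l}\Ec_{\alpha k}&=\ve^{\ad\bd}\bigl(\ve_{\gamma\alpha}\{\chi_{\ad l},\chi_{\bd k}\}
+2\ve_{lk}\nabla_{\alpha\ad}\nabla_{\gamma\bd}\bar W\bigr).\label{B4}
\end{align}
\end{subequations}
The first relation is \eqref{constr} applied to $\bar W$. For the second, insert $2\nabla_{\alpha\ad}=\{\nabla^+_\alpha,\nabla^-_\ad\}$ in $\Fc_{\alpha\beta}$, use \eqref{bianchi} and symmetrize. The last two follow by moving the spinor derivative through $\nabla_{\alpha\ad}$ with \eqref{bianchi}.

Since $\nabla_{\ad i}W=0$ and commutators integrate to zero, $\int d^4\theta\,W\star W$ does not depend on $\thetab$, as noted in \cite{FILSZ}. The operators $\nabla_a\equiv\nabla_{\alpha i}$, $\nabla_{\alpha\ad}$ and $\nabla^{\pm\pm}$ contain no $\thetab$ derivatives. We may therefore set $\thetab=0$, and do so from now on unless $\thetab$ is displayed.

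\subsection{Covariant coordinates}

In the Wess--Zumino (WZ) gauge the potentials $V^{\pm\pm}$ reduce at $\thetab=0$ to $v^{\pm\pm}$, with
\begin{equation}
v^{++}=(\theta^+)^2\phib,\qquad \nabla^{++}v^{--}=D^{--}v^{++}.
\end{equation}
Since $\nabla^{++}$ preserves the degree and has no kernel at charge $-2$, $v^{--}$ is a quadratic form in $\theta$ whose coefficients depend only on $\phib$ and $u$. Hence $\bar W$ equals a $\theta$-independent function $w$, given by
\begin{equation}\label{wdef}
2\ve_{\alpha\beta}\,w=-D^+_\alpha D^+_\beta v^{--}.
\end{equation}
It commutes with every superfield, and $\nabla^{++}\bar W=0$ shows that it depends on $\phib$ alone. Likewise the connection in $\nabla_a=\partial_a+\Gamma_a$ is linear in $\theta$,
\begin{equation}
\Gamma_a=u^+_iD^+_\alpha v^{--}=M_{ab}(\phib,u)\,\theta^b .
\end{equation}
We shall not need $M$ explicitly. By \eqref{constr} it satisfies
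\begin{equation}\label{Meq}
M+M^T+2MCM^T=2w\,\eta .
\end{equation}

By \eqref{star}, $\nabla_a$ acts on superfields as $U_a{}^b\partial_b$ with $U=1+2MC$. Let $\tilde U=1+2M^TC$. Then
\begin{equation}\label{UU}
U\tilde U=1+4w\,\eta C,\qquad U^TC=C\tilde U,\qquad \det\tilde U=\det U .
\end{equation}
The first identity follows from \eqref{Meq}, the second is immediate, and the third is $\det(1+2CM)=\det(1+2MC)$. Define
\begin{equation}
Y^a=\theta^b\,(U^{-1})_b{}^a,\qquad\text{so that}\qquad \nabla_a\Phi=\frac{\partial\Phi}{\partial Y^a}.
\end{equation}
From \eqref{UU} we have $(U^T)^{-1}CU^{-1}=C(U\tilde U)^{-1}$ and $(\det U)^2=\det(U\tilde U)$. Thus $M$ drops out of both the anticommutator and the Berezin measure:
\begin{align}
\{Y^a,Y^b\}&=2\Theta^{ab},&\Theta&=C\,(1+4w\,\eta C)^{-1},\label{Theta}\\
\int d^4\theta&=\sigma^2\int d^4Y,&\sigma&=\det(1+4w\,\eta C)^{-1/4}.\label{sigma}
\end{align}
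We split off the trace by writing $\Theta^{ab}=\hat\Theta^{\alpha\beta ij}+\frac t4\eta^{ab}$, with $t=\tr(\eta\Theta)$. Differentiation gives
\begin{equation}\label{dw}
\frac{d\Theta}{dw}=-4\,\Theta\eta\Theta,\qquad \frac{d\sigma}{dw}=-t\,\sigma .
\end{equation}

The superfields $\nabla^{\pm\pm}Y^a$ are homogeneous of degree one, and $\nabla_b\nabla^{\pm\pm}Y^a=\nabla^{\pm\pm}\delta^a_b=0$. Therefore
\begin{equation}\label{Yconst}
\nabla^{\pm\pm}Y^a=0 .
\end{equation}
So $\nabla^{\pm\pm}$ acts on the coefficients of an expansion in $Y$ as the undeformed $D^{\pm\pm}$. In particular, the coefficients of $W$ and $\chi$ do not depend on the harmonics.

It remains to relate $w$ to $\phib$. Put $Y^{\pm\alpha}=Y^{\alpha i}u^\pm_i$. Since $\nabla^+_\alpha$ equals both $\partial/\partial\theta^{-\alpha}$ and $\partial/\partial Y^{-\alpha}$, the change of coordinates is block triangular:
\begin{equation}\label{R}
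Y^{+\beta}=\theta^{+\alpha}R_\alpha{}^\beta,\qquad
Y^{-\beta}=\theta^{-\beta}+(\text{terms in }\theta^+).
\end{equation}
Hence $\det R=\det U^{-1}=\sigma^2$ and $(\theta^+)^2=\sigma^{-2}(Y^+)^2$. Let a prime denote $\partial/\partial\phib$ at fixed $\theta$ and $u$. Differentiating \eqref{flat} gives
\begin{equation}
\nabla^{++}(v^{--})'=\nabla^{--}(v^{++})'=\sigma^{-2}\,\nabla^{--}(Y^+)^2 .
\end{equation}
By \eqref{Yconst} the unique solution is
\begin{equation}\label{vprime}
(v^{--})'=\sigma^{-2}(Y^-)^2 .
\end{equation}
Inserting it in the derivative of \eqref{wdef} yields $w'=\sigma^{-2}$. As $w$ vanishes at $\phib=0$,
\begin{equation}\label{elliptic}
\phib=\int_0^w\frac{ds}{\sqrt{\det(1+4s\,\eta C)}} .
\end{equation}
The determinant has degree at most four in $s$, so for generic $C$ this is an elliptic integral of the first kind.

\section{The exact $\Nc=(1,0)$ Q-deformed action}
\label{sec:action}

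A vertical bar denotes the value at $\theta=0$, or equivalently at $Y=0$. We keep $\phib$ and define the other component fields by
\begin{equation}\label{fields}
\begin{gathered}
\phi=W|,\qquad A_{\alpha\ad}=\Gamma_{\alpha\ad}|,\\
\Psi_a=\frac\sigma2\nabla_aW|,\qquad
\Psib_{\ad i}=\frac\sigma2\chi_{\ad i}|,\qquad
D_{ij}=\frac\sigma2\Dc_{ij}| .
\end{gathered}
\end{equation}
Here $\Dc_{ij}=\Dc_{ji}$ is defined by the decomposition
\begin{equation}\label{DDW}
\nabla_{\alpha i}\nabla_{\beta j}W=\ve_{\alpha\beta}\Dc_{ij}+\ve_{ij}\Fc_{\alpha\beta},
\end{equation}
which follows from \eqref{B2} and the anticommutativity of the $\partial/\partial Y^a$. The field $A_{\alpha\ad}$ is independent of the harmonics, by the degree zero part of $[\nabla^{++},\nabla_{\alpha\ad}]=0$.

Our main result is that, \emph{for every deformation tensor $C$, the action \eqref{S} equals}
\begin{equation}\label{action}
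\boxed{\;S=\int d^4x\Bigl[-\frac12\phi\,\square\phib+\frac14D^{ij}D_{ij}
-\Psi^{\alpha k}E_{\alpha k}-\frac{\sigma^2}{16}\,G^{\alpha\beta}G_{\alpha\beta}\Bigr]\;}
\end{equation}
\emph{where}
\begin{subequations}\label{EG}
\begin{align}
E_{\alpha k}&=\partial_{\alpha\ad}\Psib^\ad_k
+4K_\alpha{}^\beta{}_k{}^l\,\partial_{\beta\ad}\phib\;\Psib^\ad_l,\\
G_{\alpha\beta}&=F_{\alpha\beta}-8K_{\alpha\beta}{}^{kl}\,\Psib_{\ad k}\Psib^\ad_l,\qquad
F_{\alpha\beta}=\partial_{\alpha\ad}A_\beta^\ad+\partial_{\beta\ad}A_\alpha^\ad,\\
K^{\alpha\beta ij}&=\sigma^{-2}\,\hat\Theta^{\alpha\beta ij},
\end{align}
\end{subequations}
\emph{and $\Theta$, $\sigma$ are the functions of $\phib$ given by \eqref{Theta}, \eqref{sigma} and \eqref{elliptic}.} We prove this in \S\ref{sec:proof}. In \S\ref{sec:SW} we show that \eqref{fields} is a local invertible redefinition of the WZ fields, and in \S\ref{sec:susy} that the new fields have undeformed gauge transformations.

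\subsection{The action in components}
\label{sec:proof}

We first evaluate $\Fc|$, $\Ec|$ and $\nabla\Ec$. Write $\psib=\chi|=2\Psib/\sigma$. Equation \eqref{B1} integrates to
\begin{equation}\label{chi}
\chi_{\bd j}=\psib_{\bd j}+2Y^{\alpha i}\ve_{ij}\,\partial_{\alpha\bd}w .
\end{equation}
By \eqref{bianchi}, $\nabla_{\gamma l}\Gamma_{\alpha\ad}=\ve_{\gamma\alpha}\chi_{\ad l}+\partial_{\alpha\ad}\Gamma_{\gamma l}$. The last term has degree one, so
\begin{equation}\label{Gamma}
\Gamma_{\alpha\ad}=A_{\alpha\ad}+Y^{\gamma l}\ve_{\gamma\alpha}\psib_{\ad l}
+(\text{quadratic form in }Y).
\end{equation}
Neither $\partial_{\alpha\ad}$ nor the commutator with the quadratic form changes the degree. Only the linear term of \eqref{Gamma} can therefore contribute to a commutator at $Y=0$, and for odd $\xi_a$ it acts by
\begin{equation}\label{lin}
[Y^a\xi_a,\Phi]=-2\xi_a\Theta^{ab}\nabla_b\Phi .
\end{equation}

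For the field strength this gives
\begin{equation}\label{F0}
\Fc_{\alpha\beta}|=F_{\alpha\beta}
-2\Theta^{\gamma k,\delta l}\ve_{\gamma\alpha}\ve_{\delta\beta}\,\psib_{\ad k}\psib^\ad_l
=G_{\alpha\beta}.
\end{equation}
The trace of $\Theta$ drops out because $\psib_{\ad k}\psib_l^\ad$ is symmetric in $k,l$. In the same way,
\begin{equation}\label{E0}
\begin{aligned}
\Ec_{\alpha k}|&=\partial_{\alpha\ad}\psib^\ad_k
+4\ve_{\alpha\gamma}\ve_{kj}\Theta^{\gamma l,\beta j}\,\partial_{\beta\ad}w\,\psib^\ad_l\\
&=\partial_{\alpha\ad}\psib^\ad_k-t\,\partial_{\alpha\ad}w\,\psib^\ad_k
+4\hat\Theta_\alpha{}^\beta{}_k{}^l\,\partial_{\beta\ad}w\,\psib^\ad_l
=\frac2\sigma E_{\alpha k},
\end{aligned}
\end{equation}
where the last step uses \eqref{dw} and $dw=\sigma^{-2}d\phib$. Next, \eqref{chi} and \eqref{box} give
\begin{equation}
\ve^{\ad\bd}\{\chi_{\ad l},\chi_{\bd k}\}
=8\Theta^{\alpha i,\beta j}\ve_{il}\ve_{jk}\ve_{\beta\alpha}(\partial w)^2
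=-4t\,\ve_{lk}(\partial w)^2 .
\end{equation}
Thus \eqref{B4} becomes
\begin{equation}\label{DE}
\nabla_a\Ec_b=2\eta_{ab}\bigl(\square w-2t(\partial w)^2\bigr)=2\eta_{ab}\,\sigma^{-2}\,\square\phib .
\end{equation}

Now label $(\alpha i)=(11),(21),(12),(22)$ by $a=1,2,3,4$, and write $W_{ab\ldots}=\nabla_a\nabla_b\cdots W$. Then $\int d^4Y=\frac14\nabla_1\nabla_2\nabla_3\nabla_4$. By \eqref{star} and \eqref{sigma} the Lagrangian is
\begin{equation}\label{Leibniz}
\begin{aligned}
L=\frac{\sigma^2}8\bigl[&WW_{1234}+W_1W_{234}-W_2W_{134}+W_3W_{124}-W_4W_{123}\\
&+W_{12}W_{34}-W_{13}W_{24}+W_{14}W_{23}\bigr]\big| .
\end{aligned}
\end{equation}
From \eqref{DDW},
\begin{equation}
\begin{aligned}
W_{12}&=\Dc_{11},&\quad W_{13}&=\Fc_{11},&\quad W_{14}&=\Fc_{12}+\Dc_{12},\\
W_{34}&=\Dc_{22},& W_{24}&=\Fc_{22},& W_{23}&=\Fc_{12}-\Dc_{12}.
\end{aligned}
\end{equation}
Every third derivative of $W$ is a derivative of $W_{13}$ or $W_{24}$. Hence \eqref{B3} and \eqref{DE} give
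\begin{equation}\label{third}
\begin{gathered}
W_{123}=2\Ec_1,\quad W_{124}=2\Ec_2,\quad W_{134}=-2\Ec_3,\quad W_{234}=-2\Ec_4,\\
W_{1234}=-4\sigma^{-2}\square\phib .
\end{gathered}
\end{equation}
Substituting in \eqref{Leibniz}, we find
\begin{equation}
L=\frac{\sigma^2}8\Bigl[-4\sigma^{-2}W\square\phib-2\eta^{ab}W_a\Ec_b
+\frac12\Dc^{ij}\Dc_{ij}-\frac12\Fc^{\alpha\beta}\Fc_{\alpha\beta}\Bigr]\Big| .
\end{equation}
This does not depend on the harmonics. With \eqref{fields}, \eqref{F0} and \eqref{E0} it is the Lagrangian of \eqref{action}. No field equation or integration by parts in $x$ has been used.

\subsection{The Seiberg--Witten map}
\label{sec:SW}

Restoring $\thetab$, the WZ potential has the expansion \cite{FILSZ,DQ}
\begin{equation}
V^{++}=v^{++}+\thetab^{+\ad}v^+_\ad+\ve_{\ad\bd}\thetab^{+\ad}\thetab^{+\bd}\,v .
\end{equation}
The superfield $v^+_\ad$ has terms of degree one, two and three. The first is $-2\theta^{+\alpha}A^\WZ_{\alpha\ad}$, and the others are constant multiples of $(\theta^+)^2\Psib^{\WZ\,i}_\ad u^-_i$ and $(\theta^+)^2\theta^{-\alpha}\partial_{\alpha\ad}\phib$. The fields $\phi^\WZ$, $\Psi^\WZ$ and $D^\WZ$ occur only in $v$, linearly and without derivatives. At $C=0$, \eqref{fields} is the usual definition of the components, and we normalize the WZ fields to agree with it there.

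Let $v^-_\ad$ and $\varphi^{--}$ be the coefficients of $\thetab^{-\ad}$ and $\ve_{\ad\bd}\thetab^{+\ad}\thetab^{-\bd}$ in $V^{--}$. Then $\Gamma_{\alpha\ad}=-\frac12\nabla^+_\alpha v^-_\ad$, and the corresponding components of \eqref{flat} are
\begin{equation}\label{chain}
\nabla^{++}v^-_\ad=v^+_\ad,\qquad
\nabla^{++}\varphi^{--}+2(W-v)+\tfrac12\{v^+_\ad,v^{-\ad}\}=0 .
\end{equation}
In the coordinates $Y$ the first equation is solved by inverting the undeformed $D^{++}$.

The degree one part of $v^-_\ad$ has the form $-2Y^{-\alpha}A_{\alpha\ad}+Y^{+\alpha}q^{--}_{\alpha\ad}$. Inserting it in \eqref{chain} and averaging over the harmonics eliminates $q^{--}$. In degree two, $(\theta^+)^2=\sigma^{-2}(Y^+)^2$ gives the undeformed equation with its source rescaled by $\sigma^{-2}$. Averaging the second equation at fixed $Y$ eliminates $\varphi^{--}$. The three results are
\begin{equation}\label{SWmap}
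\begin{gathered}
A_{\alpha\ad}=\int du\,(R^{-1})_\alpha{}^\beta A^\WZ_{\beta\ad},\qquad
\Psib=\sigma^{-1}\Psib^\WZ,\\
W=\int du\,\Bigl(v-\tfrac14\{v^+_\ad,v^{-\ad}\}\Bigr)_{Y\text{ fixed}} .
\end{gathered}
\end{equation}
The last formula shows that $\phi$, $\Psi$, $D$ are linear in their WZ counterparts, with $\phib$-dependent coefficients, up to local terms built from $\phib$, $A^\WZ$ and $\Psib^\WZ$. The map is therefore triangular. Its diagonal blocks contain no derivatives and equal the identity at $C\phib=0$, so it has a local inverse.

Unlike the action, the map \eqref{SWmap} requires $Y$ as a function of $\theta$. This follows from a linear ordinary differential equation. By \eqref{vprime}, $\Gamma_{\alpha i}'=2\sigma^{-2}u^+_iY^-_\alpha$. Differentiating $\nabla_aY^b=\delta_a^b$ gives $\nabla_a(Y^b)'=-\{\Gamma_a',Y^b\}$, that is,
\begin{equation}\label{Yflow}
(Y^b)'=-4\sigma^{-2}\,Y^{+\alpha}\ve_{\alpha\gamma}u^-_k\,\Theta^{\gamma k,b},\qquad
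Y^b=\theta^b\ \text{ at }\phib=0 .
\end{equation}
Its $u^+$ projection is
\begin{equation}\label{Rflow}
(\sigma^{-1}R)'=-4\,(\sigma^{-1}R)\,K^{+-},\qquad
(K^{+-})_\alpha{}^\beta=K_\alpha{}^{\beta ij}u^+_iu^-_j .
\end{equation}

\subsection{Generic deformations and Nahm's equations}

Consider the traceless $4\times4$ matrix $k=\eta K$, so that $\eta\Theta=\sigma^2k+t/4$. The trace and the traceless part of \eqref{dw} read
\begin{equation}
\frac{dt}{dw}=-t^2-4\sigma^4\tr k^2,\qquad
\frac{dk}{dw}=\sigma^2\bigl(\tr k^2-4k^2\bigr).
\end{equation}
Using $w'=\sigma^{-2}$, and hence $\sigma'=-t/\sigma$, we obtain
\begin{align}
k'&=\tr k^2-4k^2,& k(0)&=\eta\hat C,\label{Nahm}\\
\sigma''&=4(\tr k^2)\,\sigma,& \sigma(0)&=1,\quad\sigma'(0)=4I.\label{Lame}
\end{align}
Thus $K(\phib)$ is independent of $I$. The singlet parameter enters the action only as the initial slope of $\sigma$.

In terms of Pauli matrices, $\eta\hat C=\sum_{r,s}c_{rs}\,\tau_r\otimes\tau_s$. If $c_{rs}$ is real, an SU(2)$_{\rm L}\times$SU(2) rotation makes it diagonal, with entries $c_1\ge c_2\ge|c_3|$. Then $k=\sum_rx_r\,\tau_r\otimes\tau_r$, where
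\begin{equation}
x_1'=8x_2x_3,\qquad x_2'=8x_3x_1,\qquad x_3'=8x_1x_2,\qquad x_r(0)=c_r .
\end{equation}
These are the SU(2) Nahm equations \cite{Nahm} in their Euler top form. For $c_1>c_2>|c_3|$ they have the classical solution in Jacobi functions
\begin{equation}
(x_1,x_2,x_3)=\frac{(p\dn z,\;q,\;q\sn z)}{\cn z},\qquad z=8p\,\phib+z_0,
\end{equation}
where $p=\sqrt{c_1^2-c_3^2}$, $q=\sqrt{c_2^2-c_3^2}$, the squared modulus is $1-q^2/p^2$, and $\sn z_0=c_3/c_2$, $\cn z_0=q/c_2$. Equation \eqref{Lame} becomes a Lam\'e equation. Its solution is \eqref{sigma}, which now reads
\begin{equation}
\sigma^{-4}=\prod_{\substack{s_r=\pm1\\ s_1s_2s_3=-1}}
\bigl[1+4w\,(s_1c_1+s_2c_2+s_3c_3-I)\bigr].
\end{equation}

\subsection{Degenerate deformations}
\label{sec:special}

\paragraph{Product ansatz.}
Let $\hat C^{\alpha\beta ij}=c^{\alpha\beta}b^{ij}$, with $I$ arbitrary. Put $c^2=c^{\alpha\beta}c_{\alpha\beta}$, $b^2=b^{ij}b_{ij}$ and $X=2\phib\sqrt{b^2c^2}$. Here $(\eta\hat C)^2=b^2c^2/4$ is a multiple of the identity, so $\eta\hat C$ is a fixed point of \eqref{Nahm}. This is why only elementary functions occur for this ansatz. We get $K=\hat C$ and
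\begin{equation}\label{product}
\begin{aligned}
L={}&-\frac12\phi\,\square\phib+\frac14D^2-\Psi^{\alpha k}\partial_{\alpha\ad}\Psib^\ad_k
+4b_{kl}c_\alpha^\beta\,\Psi^{\alpha k}\partial_{\beta\ad}\phib\,\Psib^{l\ad}\\
&-\frac1{16}\Bigl(\cosh X+4I\phib\,\frac{\sinh X}X\Bigr)^2
\bigl(F_{\alpha\beta}-8c_{\alpha\beta}b_{kl}\Psib^k_\ad\Psib^{l\ad}\bigr)^2 .
\end{aligned}
\end{equation}
Equation \eqref{Rflow} gives $R=\sigma\exp(-4\phib\,b^{+-}c)$. Odd powers of $b^{+-}$ average to zero, while $\int du\,(b^{+-})^{2n}=(-b^2/2)^n/(2n+1)$ \cite{DILQ}. Hence $\int du\,R^{-1}=\sinh X/(\sigma X)$ and
\begin{equation}\label{Aproduct}
A^\WZ_{\alpha\ad}=(X\coth X+4I\phib)\,A_{\alpha\ad}.
\end{equation}

These formulae contain three earlier results, each derived by solving the harmonic equations directly.
\begin{itemize}
\item For $\hat C=0$ we recover the coupling $(1+4I\phib)^2F^2$ and the map $A^\WZ=(1+4I\phib)A$ of \cite{FILSZ}. The rest of the singlet action follows by rescaling $\phi$, $\Psi$ and $D$.
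\item For $I=0$ we recover the coupling $\cosh^2\!X\,F^2$ and the map $A^\WZ=X\coth X\,A$ of \cite{DILQ}.
\item For $I=b^2=0$, \eqref{product} is term by term the final $\Nc=(1,1/2)$ action of \cite{DQ}, after replacing $\partial_{\alpha\ad}\to-\mathrm i\partial_{\alpha\ad}$ and reversing the signs of $A$ and $\phi$. Its $F^2$, $F\Psib\Psib$ and quartic terms form a perfect square.
\end{itemize}
Our result differs in two coefficients from the order $b^2$ action printed in \cite{DQ}. We find $-\frac14b^2c^2\phib^2F^2$ in place of $-\frac16b^2c^2\phib^2F^2$, as the bosonic action of \cite{DILQ} also requires. And the quartic fermion term keeps the sign it has at $b^2=0$.

\paragraph{Nilpotent tensors.}
It was observed in \cite{DQ} that at $b^2=0$ the coupling of $\phib$ to $F^2$ disappears although the action remains deformed. By \eqref{sigma}, this coupling is absent from \eqref{action} \emph{if and only if $\eta C$ is nilpotent}. In that case $w=\phib$ and $t=0$, and the action is polynomial, with
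\begin{equation}
K=C\sum_{n=0}^3(-4\phib\,\eta C)^n .
\end{equation}
The tensors with $b^2=0$ belong to the subclass $(\eta C)^2=0$.

\section{Unbroken supersymmetry transformations}
\label{sec:susy}

An $\Nc=(1,0)$ transformation combined with a gauge transformation acts on covariant superfields and on connections by
\begin{equation}
\delta\Phi=\epsilon^a\partial_a\Phi+[\Lambda,\Phi],\qquad
\delta\Gamma=\epsilon^a\partial_a\Gamma-\nabla\Lambda .
\end{equation}
At $\thetab=0$ the analytic parameter is $\Lambda=\lambda+\theta^{+\alpha}\lambda^-_\alpha+(\theta^+)^2\lambda^{--}$. The WZ gauge requires
\begin{equation}
\epsilon^a\partial_av^{++}-\nabla^{++}\Lambda=(\theta^+)^2\delta\phib .
\end{equation}
In degree zero this says $\lambda=\lambda(x)$. In degree two it says $\delta\phib=-D^{++}\lambda^{--}$, and harmonic averaging gives $\delta\phib=0$, whence $\lambda^{--}=0$. Since $\Gamma_a$ is determined by $\phib$, it follows that $\delta\Gamma_a=0$. This fixes the degree one part:
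\begin{equation}
\Lambda=\lambda(x)+Y^aM_{ab}\epsilon^b .
\end{equation}

For $\epsilon=0$ the parameter commutes with every superfield. Then $\delta A_{\alpha\ad}=-\partial_{\alpha\ad}\lambda$ and the other fields in \eqref{fields} are invariant. The gauge transformations are thus undeformed.

For $\lambda=0$, \eqref{lin} gives $\delta\Phi=\tilde\epsilon^{\,a}\nabla_a\Phi$, where
\begin{equation}
\tilde\epsilon=(U^T)^{-1}(1-2CU^{-1}M)\,\epsilon
=(U^T)^{-1}(\tilde U^T)^{-1}\epsilon=(1+4w\,C\eta)^{-1}\epsilon .
\end{equation}
Again $M$ has dropped out. The same rule applies to $\Gamma_{\alpha\ad}|$, since $\partial_{\alpha\ad}\Lambda$ vanishes at $Y=0$. Define
\begin{equation}\label{zeta}
\zeta(\phib)=\sigma^{-1}(1+4w\,C\eta)^{-1}\epsilon,\qquad\text{which obeys}\qquad
\zeta'=-4K\eta\,\zeta .
\end{equation}
Reading off the derivatives from \eqref{DDW}, \eqref{chi}, \eqref{Gamma} and \eqref{third}, we obtain the exact transformations
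\begin{subequations}\label{susy}
\begin{align}
\delta\phib&=0,\qquad\delta\phi=2\zeta^a\Psi_a,\\
\delta A_{\alpha\ad}&=2\zeta^{\beta j}\ve_{\beta\alpha}\Psib_{\ad j},\\
\delta\Psib_{\ad j}&=\zeta^{\alpha i}\ve_{ij}\,\partial_{\alpha\ad}\phib,\\
\delta\Psi_{\beta j}&=\zeta^{\alpha i}\bigl(\sigma\,\ve_{\alpha\beta}D_{ij}
+\tfrac12\sigma^2\ve_{ij}G_{\alpha\beta}\bigr),\\
\delta D_{ij}&=-\sigma\,\zeta^{\gamma k}\bigl(\ve_{ki}E_{\gamma j}+\ve_{kj}E_{\gamma i}\bigr).
\end{align}
\end{subequations}
By \eqref{B3} and \eqref{DE}, the composite fields transform as
\begin{equation}
\delta G_{\alpha\beta}=2\zeta^{\gamma k}(\ve_{\gamma\alpha}E_{\beta k}+\ve_{\gamma\beta}E_{\alpha k}),\qquad
\delta E_a=\zeta_a\square\phib .
\end{equation}
As a check, varying \eqref{EG} directly gives $\delta E_a=\zeta_a\square\phib+(\zeta'+4K\eta\zeta)_a(\partial\phib)^2$, and the last term vanishes by \eqref{zeta}. In the variation of \eqref{action} the terms $\Psi\square\phib$, $DE$ and $GE$ then cancel separately.

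For the product ansatz, $\zeta=\exp(-4\phib\,\hat C\eta)\epsilon$. At $I=0$, \eqref{SWmap} and \eqref{Aproduct} show that $\delta A^\WZ$ and $\delta\Psib^\WZ$ have the form \eqref{susy} with $\zeta$ replaced, respectively, by
\begin{equation}
\bigl(X\coth X-4\phib\,\hat C\eta\bigr)\epsilon
\qquad\text{and}\qquad
\Bigl(\cosh^2X-4\phib\,\frac{\sinh2X}{2X}\,\hat C\eta\Bigr)\epsilon .
\end{equation}
Their expansions reproduce the order $b^2$ transformations of these two fields in \cite{DQ}, including the factors $1+\frac43b^2c^2\phib^2$ and $1+4b^2c^2\phib^2$.

\section{Conclusions}

We have obtained the component action \eqref{action} and the $\Nc=(1,0)$ transformations \eqref{susy} of the Q-deformed U(1) gauge multiplet for an arbitrary deformation tensor. The general action differs from the $\Nc=(1,1/2)$ action of \cite{DQ} in two ways. The constant tensor $c^{\alpha\beta}b^{ij}$ is replaced by the solution $K(\phib)$ of Nahm's equations with initial value $\hat C$. The square containing the gauge field strength is multiplied by $\sigma^2(\phib)$. No further types of vertices appear at any order.

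The map to the WZ fields is less explicit than the action. For generic $C$ it is given by the harmonic integrals \eqref{SWmap} and the linear equation \eqref{Yflow}, which we have not evaluated in closed form.

The derivation relies on $\bar W$ being central at $\thetab=0$. This fails for U($n$), so the non-Abelian case needs a further argument. The coordinates $Y$ do remain available when hypermultiplets are coupled to the U(1) multiplet. They may also help to extend the renormalizability results for the singlet deformation \cite{review} to general $C$.

\end{document}
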